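# A short proof of the asymptotically sharp Markov inequality on general sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov, Nagy and Totik found the asymptotically best constant in Markov's inequality at an endpoint of a compact set $K\subset\mathbb R$ satisfying an interval condition. We give a short proof that uses only textbook function theory and never approximates $K$ by other sets. The upper bound comes from rescaling. The lower bound comes from Harnack's inequality, applied to the polynomial that is largest at a point of the adjacent gap.

## 1. The theorem and earlier work

Let $K\subset\mathbb R$ be compact, and suppose that for some $\rho>0$

$$[a-2\rho,a]\subset K,\qquad (a,a+2\rho)\cap K=\emptyset. \tag{1}$$

Nothing else is assumed about $K$. In particular, it need not be regular for the Dirichlet problem. Let $\nu$ be its equilibrium measure, and write $\|\cdot\|_E$ for the supremum norm on $E$. Let $\mathcal B_n$ be the compact set of complex polynomials $P$ with $\deg P\le n$ and $\|P\|_K\le1$.

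**Theorem** (Kalmykov–Nagy–Totik [5, Theorem 1.1]). *The measure $\nu$ has a continuous density $\omega$ on $(a-2\rho,a)$, the limit*

$$\Omega=\lim_{x\uparrow a}\omega(x)\sqrt{a-x}$$

*exists in $(0,\infty)$, and*

$$\lim_{n\to\infty}\ \max_{P\in\mathcal B_n}\frac{\|P'\|_{[a-\rho,a]}}{n^2}
=\lim_{n\to\infty}\ \max_{P\in\mathcal B_n}\frac{|P'(a)|}{n^2}
=2\pi^2\Omega^2. \tag{2}$$

In the notation of [5], this gives $M(K,a)=2\pi^2\Omega(K,a)^2$.

**Earlier work.** For one interval, (2) follows from A. A. Markov's sharp inequality. Totik [11] proved it for finite unions of intervals, and [5] deduced the general case from his result. Totik and Zhou [13] extended it to higher derivatives. Analogues for a single smooth Jordan arc are in [6, 12], and [7] is a survey.

The simplest earlier proof that I know is that of [11] and [5] combined. It has four stages.

1. Transfer Markov's inequality to sets $T^{-1}[-1,1]$, where $T$ is a polynomial, by summing over the branches of $T^{-1}$.
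2. Prove that these sets are dense among finite unions of intervals, and pass to such unions.
3. Pass to regular sets by outer approximation and fast decreasing polynomials.
4. Pass to arbitrary sets by inner approximation, using Ancona's theorem on regular subsets.

One must also prove that $\Omega$ converges along both the inner and the outer approximations.

**What is new.** The contribution of this note is the proof, which needs none of these stages and no convergence theorem for $\Omega$. It does not even use Markov's inequality on an interval. Sharpness follows from the explicit inequality (8) below, which bounds the derivative of an extremal polynomial at the endpoint from below by its size at one point of the gap.

Several of the individual devices are known.

- The quadratic substitution at an endpoint is used in [6].
- Rescaling polynomials to entire functions goes back to Bernstein; see [4]. Lemma 2 is a qualitative local Bernstein inequality. Tao [10] gives quantitative ones.
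- The extremal polynomials of Section 5 are Akhiezer's residual polynomials, up to normalization. The omitted-values property in Lemma 3 is known from the alternation theorem; see [9] and [2, Section 3]. We prove it directly by a "Markov correction", a classical device (compare [3]).

Sections 2–5 contain the whole proof. Section 6 is a supplement showing that the same lemmas give the Schur inequality of [5] and the higher-derivative theorem.

## 2. Normalization and textbook facts

A dilation of $K$ by $\lambda>0$ divides each member of (2) by $\lambda$. We may therefore take $a=0$ and $\rho=1/2$, so that

$$[-1,0]\subset K,\qquad (0,1)\cap K=\emptyset.$$

Let

$$g(z)=\int\log|z-t|\,d\nu(t)-\log\operatorname{cap}K\qquad(z\notin K)$$

be the Green function with pole at infinity, and set $g=0$ on $K$. It is positive and harmonic off $K$, and $g(\bar z)=g(z)$. It is continuous at each point of $[-1,0]$, since it lies between $0$ and the Green function for that interval [8, §4.4].

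We use three classical inequalities.

**(A) The Bernstein–Walsh lemma** [8, Theorems 5.5.2 and 5.5.7]. Every $P\in\mathcal B_n$ satisfies $|P|\le e^{ng}$ on $\mathbb C$. The Fekete polynomials $Q_n$ of $K$ satisfy

$$\frac1n\log\frac{|Q_n(z)|}{\|Q_n\|_K}\to g(z)\qquad(z\notin K).$$

They are monic of degree $n$ with all zeros in $K$, so they are real. Neither statement requires regularity of $K$.

**(B) Bernstein's inequality** [1, Theorem 11.1.2, iterated]. If $f$ is entire and $|f(z)|\le e^{\tau|\operatorname{Im}z|}$ on $\mathbb C$, then $|f^{(k)}(0)|\le\tau^k$ for all $k\ge1$.

**(C) Harnack's inequality.** If $u$ is positive and harmonic on

$$D=(\mathbb C\setminus\mathbb R)\cup(0,1),$$

then $u(x)\sqrt{(1-x)/x}$ is nonincreasing on $(0,1)$.

Indeed, $z\mapsto\sqrt{z/(1-z)}$ maps $D$ conformally onto the right half-plane. For a positive harmonic function $U$ on that half-plane, Harnack's inequality gives $U(p)/p\ge U(q)/q$ whenever $0<p<q$.

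## 3. The Green function at the endpoint

**Lemma 1.** *There is a continuous function $s$ on the open unit disc such that*

$$g(-w^2)=s(w)\,|\operatorname{Im}w|. \tag{3}$$

*The density $\omega$ and the limit $\Omega$ exist as stated in the theorem, and*

$$\sigma:=s(0)=\lim_{x\downarrow0}\frac{g(x)}{\sqrt x}=2\pi\Omega>0. \tag{4}$$

*Proof.* For $|w|<1$, the point $-w^2$ lies in $K$ exactly when $w$ is real. By the reflection principle, $H(w)=\operatorname{sgn}(\operatorname{Im}w)\,g(-w^2)$ is harmonic in the unit disc. It vanishes on the real diameter. Writing $w=t+iv$ and $H_v=\partial H/\partial v$, we get (3) with

$$s(t+iv)=\int_0^1H_v(t+i\lambda v)\,d\lambda .$$

Taking $w=i\sqrt x$ gives $g(x)/\sqrt x\to s(0)$. This limit is positive by (C) applied to $g$.

For $z=x+iy$ in the upper half of the unit disc we have $g(z)=H(-\sqrt{-z})$, with the principal root. The right side is smooth across $(-1,0)$. Hence, as $y\downarrow0$,

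$$\frac1\pi\int\frac{y\,d\nu(t)}{(x-t)^2+y^2}=\frac1\pi\,\frac{\partial g}{\partial y}(x+iy)\longrightarrow\frac{s(-\sqrt{|x|})}{2\pi\sqrt{|x|}}$$

locally uniformly for $x\in(-1,0)$. The left side is the Poisson integral of $\nu$, which converges weakly to $\nu$. So the right side is the density $\omega(x)$, and $\Omega=s(0)/(2\pi)$. ∎

## 4. The upper bound

**Lemma 2.** *Let $F_n$ be polynomials with $|F_n(w)|\le e^{n\tau|\operatorname{Im}w|}$ for $|w|\le r$. Then for $0<r'<r$ and $k\ge1$,*

$$\limsup_{n\to\infty}\,n^{-k}\|F_n^{(k)}\|_{[0,r']}\le\tau^k .$$

*Proof.* Let the norm be attained at $t_n\in[0,r']$, and put $f_n(z)=F_n(t_n+z/n)$. Then $|f_n(z)|\le e^{\tau|\operatorname{Im}z|}$ for $|z|\le n(r-r')$. By Montel's theorem, every subsequence has a further subsequence that converges locally uniformly to an entire function $f$ with the same bound. Along it, $n^{-k}|F_n^{(k)}(t_n)|=|f_n^{(k)}(0)|$ tends to $|f^{(k)}(0)|$, which is at most $\tau^k$ by (B). ∎

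Take any sequence $P_n\in\mathcal B_n$ and put $F_n(w)=P_n(-w^2)$. By (A) and (3), Lemma 2 applies for every $0<r<1$, with

$$\tau=\tau(r):=\max_{|w|\le r}s(w).$$

Since $F_n'(0)=0$, we have

$$P_n'(-t^2)=-\frac{F_n'(t)}{2t}=-\frac12\int_0^1F_n''(\lambda t)\,d\lambda. \tag{5}$$

Fix $0<\delta<1/2$. For $\delta\le t\le1/\sqrt2$, the middle expression is uniformly $O(n)$, by Lemma 2 with $k=1$ and $r=3/4$. For $0\le t\le\delta$, the last expression has modulus at most $\bigl(\tfrac12\tau(2\delta)^2+o(1)\bigr)n^2$, by Lemma 2 with $k=2$ and $r=2\delta$. Since $\tau(2\delta)\to\sigma$ as $\delta\to0$,

$$\limsup_{n\to\infty}\ \max_{P\in\mathcal B_n}\frac{\|P'\|_{[-1/2,0]}}{n^2}\le\frac{\sigma^2}{2}. \tag{6}$$

## 5. The lower bound

Fix $\xi\in(0,1)$. Among the real polynomials in $\mathcal B_n$, let $R_n$ be one whose value at $\xi$ is largest. The polynomials $\pm Q_n/\|Q_n\|_K$ are competitors, so (A) gives

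$$\frac1n\log R_n(\xi)\to g(\xi)>0. \tag{7}$$

In particular, $R_n(\xi)>1$ for all large $n$.

**Lemma 3.** *If $R_n(\xi)>1$, then $R_n(0)=1$ and*

$$R_n'(0)\ge\frac{1-\xi}{2\xi}\,\bigl(\log R_n(\xi)\bigr)^2. \tag{8}$$

*Proof.* Write $R=R_n$. We first show that $R$ takes no value in $[-1,1]$ on $D$.

Suppose that $R(\zeta)=c\in(-1,1)$ for some $\zeta\in D$. Then $\zeta\ne\xi$. Put

$$q(x)=\frac{x-\xi}{x-\zeta}\quad\text{if }\zeta\in(0,1),\qquad
q(x)=\frac{(x-\xi)^2}{(x-\zeta)(x-\bar\zeta)}\quad\text{if }\zeta\notin\mathbb R.$$

In both cases $q$ is continuous and positive on $K$, because $K$ misses $(0,1)$. Choose $\varepsilon>0$ with $\varepsilon q\le1$ on $K$, and let

$$S=R-\varepsilon q\,(R-c)=(1-\varepsilon q)R+\varepsilon q\,c.$$

The poles of $q$ are simple and are zeros of $R-c$. So $S$ is a real polynomial of degree at most $n$, and $S(\xi)=R(\xi)$. On $K$ we have $|S|\le1-\varepsilon q(1-|c|)<1$. Thus $S/\|S\|_K$ is larger than $R$ at $\xi$, a contradiction.

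Therefore $R(D)$ misses $(-1,1)$. Since $R$ is nonconstant, $R(D)$ is open, so it misses $\pm1$ too. As $R(\xi)>1$, it follows that $R>1$ on $(0,1)$. Since $0\in K$, this forces $R(0)=1$.

Let $G(z)=\log|z+\sqrt{z^2-1}|$ be the Green function for $[-1,1]$. Then $u=G\circ R$ is positive and harmonic on $D$, and $R=\cosh u$ on $(0,1)$. For $0<x<\xi$, (C) gives

$$\frac{R(x)-R(0)}{x}=\frac{\cosh u(x)-1}{x}\ge\frac{u(x)^2}{2x}\ge\frac{1-\xi}{2\xi}\,u(\xi)^2.$$

Let $x\downarrow0$ and use $u(\xi)\ge\log R(\xi)>0$. ∎

By (7) and (8), for every $\xi\in(0,1)$,

$$\liminf_{n\to\infty}\ \max_{P\in\mathcal B_n}\frac{|P'(0)|}{n^2}
\ \ge\ \liminf_{n\to\infty}\frac{R_n'(0)}{n^2}
\ \ge\ \frac{1-\xi}{2}\cdot\frac{g(\xi)^2}{\xi}. \tag{9}$$

By (4), the right side tends to $\sigma^2/2=2\pi^2\Omega^2$ as $\xi\downarrow0$. Together with (6), this proves the theorem. ∎

## 6. Supplement: two companion results

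We keep the normalization of Section 2 in the proofs. By Lemma 3 and (9), for each $\theta\in(0,1)$ there are $N\ge1$ and a real polynomial $R\in\mathcal B_N$ with

$$R(0)=1,\qquad \beta:=\sqrt{2R'(0)}\ge\theta\sigma N. \tag{10}$$

### Schur's inequality

**Corollary 1** ([5, Theorem 1.2]). *Assume (1), and let $h$ be positive and continuous on $[a-\rho,a]$. Suppose that $\deg P_n\le n$ and*

$$|P_n(x)|\le\frac{h(x)}{\sqrt{a-x}}\quad\text{on }[a-\rho,a),\qquad \limsup_{n\to\infty}\|P_n\|_K^{1/n}\le1. \tag{11}$$

*Then $\|P_n\|_{[a-\rho,a]}\le(1+o(1))\,2\pi\Omega h(a)\,n$. Moreover, some sequence satisfying (11) has $|P_n(a)|\ge(1-o(1))\,2\pi\Omega h(a)\,n$.*

*Proof.* The product $\Omega h(a)$ is unchanged by the normalization.

*Upper bound.* Fix $0<\delta<1/2$. Put $A=\max_{[-\delta^2,0]}h$ and $F_n(w)=wP_n(-w^2)/A$. The function $\log|F_n(w)|-n\tau(\delta)\operatorname{Im}w$ is subharmonic in the upper half of the disc $|w|<\delta$. It is at most $0$ on the diameter. By (A), (3) and (11), it is at most $n\varepsilon_n$ on the arc, where $0\le\varepsilon_n\to0$. By the maximum principle it is at most

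$$n\varepsilon_n\,\frac2\pi\arg\frac{\delta+w}{\delta-w},$$

and this is at most $2n\varepsilon_n\operatorname{Im}w/\delta$ when $|w|\le\delta/2$. Since $F_n$ is odd, Lemma 2 applies for large $n$ with $r=\delta/2$ and $\tau=\tau(\delta)+\delta$. As $F_n(0)=0$, we get

$$|P_n(-t^2)|\le A\|F_n'\|_{[0,\delta/4]}\le A\bigl(\tau(\delta)+\delta+o(1)\bigr)n\qquad(0\le t\le\delta/4).$$

On the rest of $[-1/2,0]$, the $P_n$ are uniformly bounded by (11). Let $n\to\infty$ and then $\delta\to0$.

*Sharpness.* Take $R$ as in (10). Let $U_{m-1}$ be the Chebyshev polynomial of the second kind, so that $U_{m-1}(1)=m$ and $|U_{m-1}(y)|\le\min\{m,(1-y^2)^{-1/2}\}$ on $[-1,1]$. For large $n$ put $j=\lfloor\sqrt n\rfloor$, $m=\lfloor(n-2j)/N\rfloor$, $L=\max_{x\in K}|x|$, and

$$P_n(x)=\theta h(0)\beta\,U_{m-1}(R(x))\,(1-x^2/L^2)^j.$$

Then $\deg P_n\le n$ and $\|P_n\|_K=P_n(0)=\theta h(0)\beta m$.

Since $1-R(x)^2\sim\beta^2|x|$ as $x\uparrow0$ and $\theta<1$, the first condition in (11) holds on an interval $[-\eta,0)$ independent of $n$. On $[-1/2,-\eta]$ we have $P_n\to0$ uniformly. So for all large $n$ the first condition in (11) holds, and

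$$\theta^3\sigma h(0)\,n\le P_n(0)=\|P_n\|_K\le n^2.$$

Letting $\theta\uparrow1$ sufficiently slowly with $n$ gives the required sequence. ∎

### Higher derivatives

**Corollary 2** (Totik–Zhou [13]). *Assume (1) and fix $k\ge1$. If $P'$ and $n^2$ are replaced by $P^{(k)}$ and $n^{2k}$, both limits in (2) equal $(2\pi^2\Omega^2)^k/(2k-1)!!$.*

*Proof.* For $P\in\mathcal B_n$ put $\Phi_j(t)=P^{(j)}(-t^2)$. Apply (5) to $P^{(j)}$ and differentiate $2l$ times. This gives

$$\|\Phi_{j+1}^{(2l)}\|_{[0,\delta]}\le\frac{\|\Phi_j^{(2l+2)}\|_{[0,\delta]}}{2(2l+1)},
\qquad\text{hence}\qquad
\|\Phi_k\|_{[0,\delta]}\le\frac{\|\Phi_0^{(2k)}\|_{[0,\delta]}}{2^k(2k-1)!!}.$$

On $[\delta,1/\sqrt2]$, the function $\Phi_k$ is a combination of $\Phi_0',\dots,\Phi_0^{(k)}$ with fixed bounded coefficients, so it is $O(n^k)$ by Lemma 2. The upper bound now follows as in Section 4.

For the lower bound, take $R$ as in (10) and $m=\lfloor n/N\rfloor$. Let $T_m$ be the Chebyshev polynomial of the first kind. Then $T_m\circ R\in\mathcal B_n$. Since $T_m^{(j)}(1)\sim m^{2j}/(2j-1)!!$, the chain rule gives

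$$\lim_{n\to\infty}\frac{(T_m\circ R)^{(k)}(0)}{n^{2k}}=\frac{(R'(0)/N^2)^k}{(2k-1)!!}\ge\frac{(\theta^2\sigma^2/2)^k}{(2k-1)!!}.$$

Let $\theta\uparrow1$. ∎

## References

The proofs rely only on the textbooks [1] and [8]. The other works are cited for credit and comparison.

1. R. P. Boas, *Entire Functions*, Academic Press, 1954.
2. J. S. Christiansen, B. Simon, M. Zinchenko, *Asymptotics of Chebyshev polynomials, V. Residual polynomials*, arXiv:2008.09669.
3. B. Eichinger, M. Lukić, G. Young, *Orthogonal rational functions with real poles, root asymptotics, and GMP matrices*, arXiv:2008.11884.
4. M. I. Ganzburg, *Sharp constants of approximation theory. IV. Asymptotic relations in general settings*, arXiv:2002.10512.
5. S. Kalmykov, B. Nagy, V. Totik, *Asymptotically sharp Markov and Schur inequalities on general sets*, Complex Anal. Oper. Theory 9 (2015); arXiv:1402.5288.
6. S. Kalmykov, B. Nagy, V. Totik, *Bernstein- and Markov-type inequalities for rational functions*, Acta Math. 219 (2017); arXiv:1610.06706.
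7. S. Kalmykov, B. Nagy, V. Totik, *Bernstein- and Markov-type inequalities*, arXiv:2104.02348.
8. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
9. K. Schiefermayr, *A lower bound for the norm of the minimal residual polynomial*, arXiv:1306.5868.
10. T. Tao, *Local Bernstein theory, and lower bounds for Lebesgue constants*, arXiv:2603.21453.
11. V. Totik, *Polynomial inverse images and polynomial inequalities*, Acta Math. 187 (2001), 139–160.
12. V. Totik, *Asymptotic Markov inequality on Jordan arcs*, Sb. Math. 208 (2017), 413–432.
13. V. Totik, Y. Zhou, *Sharp constants in asymptotic higher order Markov inequalities*, Acta Math. Hungar. 152 (2017).
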